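\documentclass[aps,prd,preprint]{revtex4-2}
\usepackage{amsmath}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\tr}{\mathop{\rm tr}}
\newcommand{\Tr}{\mathop{\rm Tr}}
\newcommand{\res}{\mathop{\rm res}}
\newcommand{\RE}{\mathop{\rm Re}}
\newcommand{\cA}{{\cal A}}
\newcommand{\cB}{{\cal B}}
\newcommand{\cS}{{\cal S}}
\newcommand{\sk}{{\sf k}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}

\begin{document}

\title{Quantum entropy of the Kerr--Newman black hole\\
arising from coupled gravitational and electromagnetic perturbations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The logarithmic term in the brick-wall entropy of the coupled gravitons and
photons is obtained for any nonextreme horizon of Einstein--Maxwell theory with a
cosmological constant. The modes are counted by their exact scattering phase, so
neither the WKB approximation nor separation of variables is needed. For the
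Kerr--Newman black hole the coefficient of the logarithm is
$\frac4{45}-\frac{17Q^2}{30r_+^2}\big[1+\frac{r_+^2+a^2}{ar_+}\arctan\frac a{r_+}\big]$.
For the Kerr black hole the graviton contributes $2/45$ at every angular momentum,
and the spin--rotation terms of earlier calculations are absent.
\end{abstract}

\maketitle

The area law $S=A_H/4$ of Bekenstein and Hawking \cite{BH} does not say which
states are being counted. In 't Hooft's brick-wall model \cite{Hooft} one counts
the thermal quanta outside a mirror placed at a small proper distance $\epsilon$
from the horizon. Their entropy contains an area term, whose coefficient depends
on the mirror, and a term in $\ln(1/\epsilon)$. For scalar and spinor fields the
logarithmic term is known in covariant form, also for rotating black holes
\cite{MS,FF}. It has been found for a test Maxwell field on the
Reissner--Nordstr\"om background \cite{CL}, and its entanglement analogue is known
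for photons and gravitons in a ball of flat space \cite{BC}. The logarithmic term
of the Euclidean one-loop partition function is known for the Kerr and
Kerr--Newman black holes \cite{Sen,BPS}. That is a different quantity, since it
includes edge contributions which the thermal gas does not have \cite{DW,edge}.

For gravitons around a rotating black hole the thermal problem has not been
settled. Jing and Yan \cite{JY} applied the WKB approximation to the Teukolsky
equation and obtained, for the Kerr black hole, the coefficient
\be
\frac2{45}+\frac{s^2}6\left[1-\frac{r_+^2+a^2}{ar_+}\arctan\frac a{r_+}\right],
\qquad s=2. \label{JYresult}
\ee
They left open the Kerr--Newman case, where gravitational and electromagnetic
perturbations are coupled \cite{Chandra}. Later calculations gave other spin terms
\cite{LO,WY}, and the second WKB order gave different values even for static black
holes \cite{SSS}. The difficulty is that a thermal quantum has a wavelength
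comparable to its distance from the horizon, so the WKB series has no small
parameter. The purpose of this paper is to find the logarithmic term without that
approximation, and to do so for the coupled system.

We count the modes by the phase with which they return to the horizon. This
description of the level density was developed for static black holes in
Ref.~\cite{LP}, and a related trace formula holds on Poincar\'e--Einstein
manifolds \cite{Gui}. It is useful here because the logarithmic part of the phase
is a local quantity, which can be computed without solving the coupled equations.
We first define the mode count and express its logarithmic term as a residue.
Then we evaluate the residue for a general system of wave equations. After that we
remove the gauge modes of the Einstein--Maxwell system and calculate the entropy.

Let the background be a smooth solution of
\be
R_{\mu\nu}=\Lambda g_{\mu\nu}+2t_{\mu\nu},\qquad
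t_{\mu\nu}=F_{\mu\alpha}F_\nu{}^\alpha-\tfrac14g_{\mu\nu}F^2,\qquad
\nabla^\mu F_{\mu\nu}=0,
\ee
with $dF=0$ and $F^2=F_{\mu\nu}F^{\mu\nu}$. We assume that it is invariant under a
Killing vector $\xi$ whose horizon has surface gravity $\kappa>0$ and a compact
bifurcation surface $\cB$. For the Kerr--Newman black hole
$\xi=\partial_t+\Omega_H\partial_\varphi$. The surface $\cB$ is totally geodesic.
We use Fermi coordinates $U=T-X$, $V=T+X$ and $y^A$ about it, so that
$\xi=\kappa(V\partial_V-U\partial_U)$, and $\rho=(-UV)^{1/2}$ is the proper
distance from $\cB$.

Let $K$ and $K_\perp$ be the sectional curvatures of the tangent and normal planes
of $\cB$, and let $K_m$ be the mean over the four mixed planes. Then
$R=2(K+K_\perp+4K_m)$. By boost invariance the only orthonormal components of $F$
on $\cB$ are $F_{TX}$ and $F_{12}$. With $e=F_{TX}^2+F_{12}^2$, the field equations
give $R=4\Lambda$, $K+2K_m=\Lambda+e$ and
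\be
K_\perp+2K_m=\Lambda-e,\qquad G\equiv K_\perp-2K_m=2K-3e-\Lambda. \label{G}
\ee
We write $\av{\,\cdot\,}=\frac1{4\pi}\int_\cB(\,\cdot\,)\,dA$. Thus
$\av K=\chi/2$, where $\chi$ is the Euler number of $\cB$.

Consider a $\xi$-invariant system of wave equations
\be
(\nabla^\mu\nabla_\mu+E)\phi=0, \label{wave}
\ee
where $E$ is a matrix and the connection has curvature $\Omega_{\mu\nu}$. On $\cB$
we have $\nabla_\xi-{\cal L}_\xi=\kappa J$, where the eigenvalues $j$ of the matrix
$J$ are the boost weights. For tensor fields, each lower index $U$ contributes $+1$
to $j$ and each lower index $V$ contributes $-1$. Take
${\cal L}_\xi\phi=-i\omega\phi$ with $\omega>0$, and put $\nu=\omega/\kappa$ and
$\nu_j=\nu+ij$. In a frame parallel along the normal geodesics, the components of
weight $j$ have the form
\be
\phi_j=V^{-i\nu_j}\big[\phi^{\rm in}_j(y)+O(UV)\big]
+(-U)^{i\nu_j}\big[\phi^{\rm out}_j(y)+O(UV)\big]. \label{data}
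\ee
The first term is regular on the future horizon and the second on the past
horizon. The recursion for the higher Taylor coefficients divides only by
$n(n\mp i\nu_j)\neq0$, $n\geq1$. These coefficients are therefore differential
operators on $\cB$ applied to the data $\phi^{\rm in}$ and $\phi^{\rm out}$.

A mode of large tangential momentum $k$ is confined to a layer $\rho\sim1/k$. At
leading order its profile is the Bessel function $K_{i\nu_j}(k\rho)$. Each further
order in $1/k$ is found by solving Bessel's equation with a source and requiring
decay at large $k\rho$. This is the standard construction of the scattering
operator \cite{GZ}. It gives $\phi^{\rm out}=\cS\phi^{\rm in}$, where $\cS$ is a
pseudodifferential operator on $\cB$ with leading symbol
$(k/2)^{2i\nu_j}\Gamma(-i\nu_j)/\Gamma(i\nu_j)$. Every term of the symbol is a local
expression in the background. As usual, an outer mirror is placed where $\xi$ is
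still timelike \cite{FF}. Only exponentially small tails reach it, so it does not
affect the symbol, and we work modulo smoothing operators.

Let $\sk=(1-D_AD^A)^{1/2}$, where $D$ is a unitary connection on $\cB$ that commutes
with $J$ and the unit of length is arbitrary. Rescaling $\phi^{\rm in}$ by
$\sk^{-J}$ and $\phi^{\rm out}$ by $\sk^J$ turns $\cS$ into an operator of order
$2i\nu$. Its phase is
\be
\Theta=2\nu\ln\sk-i\ln\big(\sk^{-2i\nu}\,\sk^J\cS\,\sk^J\big).
\ee

We now introduce the wall. It acts on the propagating data, which have $j=0$. A mode
with $\epsilon k\ll1$ is a combination of free waves $\rho^{\pm i\nu}$ at the wall.
Its number of levels below $\omega$ is then, up to a constant, the round-trip phase
$2\nu\ln(1/\epsilon)-\Theta$ divided by $2\pi$. A mode with $\epsilon k\gg1$ has no
such levels. The total number of levels is therefore
\be
n(\omega)=\frac1{2\pi}\RE\Tr\Big\{\eta(\epsilon\sk)
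\big[2\nu\ln(1/\epsilon)-\Theta\big]+w_\epsilon\Big\}. \label{count}
\ee
Here $\eta$ is a smooth cutoff equal to one near zero, and $w_\epsilon$ contains the
details of the wall. We allow any $w_\epsilon$ whose symbol has an expansion
$w_0(y,\epsilon k)+\epsilon w_1(y,\epsilon k)+\cdots$ with smooth, rapidly
decreasing coefficients.

For a separated equation with a Dirichlet wall, the exact phase has this form. To
see it, let $H_\pm$ be the solutions that behave as $\rho^{\pm i\nu}$. The level
condition is $-\cS H_+/H_-=1$ at the wall. The functions $\rho^{\mp i\nu}H_\pm$ are
power series in $\rho$ and $k\rho$. Hence the round-trip phase differs from
$2\nu\ln(1/\epsilon)-\Theta$ by a function that is smooth at $\epsilon k=0$. At large
$\epsilon k$ it vanishes exponentially, because $H_-+\cS H_+$ decays while $H_-$
grows. The count used in Refs.~\cite{Hooft,JY} is a WKB approximation to this
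phase. For the coupled system we take Eq.~(\ref{count}) as the definition of a
reflecting wall.

The trace of $w_\epsilon$ contains only powers of $\epsilon$. Logarithms are governed
by the Wodzicki residue, which for an operator $B$ with symbol $\sigma$ is
$\res B=(2\pi)^{-2}\int_\cB\int_{|k|=1}\tr\sigma_{-2}$. For $B$ of order zero,
$\Tr B\sk^{-z}$ has a simple pole at $z=0$ with residue $\res B$. Also,
$\Tr\sk^{-z}$ takes the value $-\res\ln\sk$ there. A Mellin transform then shows that
the coefficient of $\ln(1/\epsilon)$ is $\res B$ in $\Tr\eta(\epsilon\sk)B$, and
$-\res\ln\sk$ in $\Tr\eta(\epsilon\sk)\ln(1/\epsilon\sk)$. It follows that
\be
n(\omega)=({\rm powers\ of\ }1/\epsilon)+N\ln\frac1\epsilon+O(1),\qquad
N=-\frac1{2\pi}\RE\res\Theta. \label{N}
\ee
Thus $N$ is the same for all walls of the form (\ref{count}). It is also unchanged if
the distance of the wall varies over $\cB$, since a function of $y$ has no residue.

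We use three known properties of the residue \cite{Scott}. They hold for elliptic
operators whose leading symbols have no eigenvalue on some ray. First, $\res\ln B$
does not depend on that ray. Second, it is additive,
\be
\res\ln(BB')=\res\ln B+\res\ln B'. \label{add}
\ee
Third, for an operator $L=-D_AD^A-E_L$ with any connection,
\be
\res\ln L=-2c_0(L),\qquad c_0(L)=\av{\tr\left(K/3+E_L\right)}. \label{c0}
\ee
The leading symbols below have constant eigenvalues on $|k|=1$, so the rays exist.
By Eqs.~(\ref{add}) and (\ref{c0}), $N$ does not depend on the connection used in
$\sk$, and real powers of $\sk$ do not contribute to it.

To evaluate $N$ we need the phase of one ordinary differential equation,
\be
(P\psi')'+\left(\frac{W^2}P-\lambda\right)\psi=0,\qquad
P=P_1x+P_2x^2+\cdots,\qquad W=W_0+W_1x+\cdots, \label{ode}
\ee
at large $\lambda$. Here $\nu=2W_0/P_1$ may be complex, and the derivatives of $W$ and
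$\lambda$ with respect to $x$ may be of order $\lambda^{1/2}$. In the layer
$x\sim1/\lambda$, the omitted terms and the variation of $\lambda$ have relative size
$O(\lambda^{-3/2})$. Without them the equation is hypergeometric in $-P_2x/P_1$. Put
$q=W_1/P_2$ and $\ell(\ell-1)=\lambda/P_2-q^2$. For the solution that falls as
$x^{-\ell}$, the ratio of the coefficients of $x^{i\nu/2}$ and $x^{-i\nu/2}$ is a
constant times
\be
\frac{\Gamma(\ell+iq)\,\Gamma(\ell-iq+i\nu)}{\Gamma(\ell-iq)\,\Gamma(\ell+iq-i\nu)}
=\prod_\pm\frac{\Gamma(z_\pm+\frac12+\frac{i\nu}2)}
{\Gamma(z_\pm+\frac12-\frac{i\nu}2)},\qquad
z_\pm=\ell-\tfrac12\pm i\left(q-\tfrac\nu2\right).
\ee
By Stirling's series each factor has the phase
$\nu\ln z_\pm+(\nu^3+\nu)/(24z_\pm^2)+O(z_\pm^{-4})$. Since
$z_+z_-=\lambda/P_2-\nu q+(1+\nu^2)/4$, we obtain
\be
\Theta={\rm const}+\nu\ln(\lambda-\nu W_1)
+\frac{\nu^3+\nu}3\left(\frac{P_2}\lambda-\frac{W_1^2}{2\lambda^2}\right)
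+O(\lambda^{-3/2}). \label{phase}
\ee
Each order in $1/\lambda$ is polynomial in $P_2$ and $W_1$, so the formula holds for
all their values. If $\lambda-\nu W_1$ runs over the spectrum of an operator $L$ of
the type (\ref{c0}), then
\be
\pi N=\RE\left\{\nu\,c_0(L)-\frac{\nu^3+\nu}3
\av{P_2-\overline{W_1^2/2\lambda}}\right\}. \label{sep}
\ee
The bar denotes the mean over the directions of $k$ at large $k$, and the area element
is that of the metric defined by $L$.

We can now treat the general system (\ref{wave}). Fix a point of $\cB$. Since $\cB$ is
totally geodesic, the first derivatives of the metric and the connection coefficients
can be made to vanish there. The density of $\res\Theta$ has dimension two. It is
therefore a universal linear function of $R_{\mu\nu\alpha\beta}$, $\Omega_{\mu\nu}$ and
$E$ at that point. The flat-space symbol is diagonal in $j$, so at linear order only
the diagonal blocks enter the trace. Invariance under boosts, and under rotations and
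reflections of the tangent plane, leaves five quantities for each $j$. They are $K$,
$K_\perp$, $K_m$ and the traces of $E$ and $\Omega_{TX}$ over that block. The weight
itself enters the block only through the replacement $\nu\to\nu_j$.

The five coefficients can thus be read off from a single field with
$\nabla_\xi\phi=-i(\kappa\nu_j-i\Omega_{TX}x)\phi$ and constant $E$ on the space-time
\be
ds^2=-f\,dt^2+\frac{dx^2}f+\left(1-\frac{2K_mx}\kappa\right)d\Sigma^2,\qquad
f=2\kappa x-K_\perp x^2,
\ee
where $d\Sigma^2$ is a sphere of curvature $K$. In this model the five quantities
are independent. The radial equation is Eq.~(\ref{ode}) with
\[
P_2=-K_\perp-4K_m,\qquad W_1=-2K_m\nu_j-i\Omega_{TX},\qquad
\lambda=-D_AD^A-E.
\]
We insert these values in Eq.~(\ref{sep}) and sum over the weights. With
$\nu_J=\nu+iJ$, the result for every system (\ref{wave}) is
\be
\pi N=\RE\av{\tr\left[\nu_J\left(E+\frac R6\right)+\frac G3\,\nu_J^3
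-i\nu_J^2\,\Omega_{TX}\right]}. \label{general}
\ee
For a neutral scalar this is the logarithmic part of the level density of
Ref.~\cite{FF}.

We turn to the perturbations $h_{\mu\nu}=\delta g_{\mu\nu}$ and $\cA_\mu$, with
$\delta F=d\cA$. Define $C_\mu=\nabla^\nu h_{\nu\mu}-\frac12\nabla_\mu h^\nu{}_\nu$ and
$C=\nabla^\mu\cA_\mu$. The equations in harmonic gauge are
$\delta(R_{\mu\nu}-\Lambda g_{\mu\nu}-2t_{\mu\nu})=\nabla_{(\mu}C_{\nu)}$ and
$\delta(\nabla^\mu F_{\mu\nu})=-\nabla_\nu C$. Written out, they are
\begin{align}
&\nabla^2h_{\mu\nu}+2R_{\mu\alpha\nu\beta}h^{\alpha\beta}
-2R^\alpha{}_{(\mu}h_{\nu)\alpha}+2\Lambda h_{\mu\nu}+4\delta t_{\mu\nu}=0,\nonumber\\
&\nabla^2\cA_\nu-R_\nu{}^\alpha\cA_\alpha+F_\nu{}^\alpha C_\alpha
-F^{\mu\alpha}\nabla_\mu h_{\alpha\nu}-h^{\mu\alpha}\nabla_\mu F_{\alpha\nu}=0,
\label{fields}
\end{align}
where
\begin{align*}
4\delta t_{\mu\nu}={}&-4F_{\mu\alpha}F_{\nu\beta}h^{\alpha\beta}-F^2h_{\mu\nu}
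+2g_{\mu\nu}F_{\alpha\sigma}F_\beta{}^\sigma h^{\alpha\beta}\\
&+8F_{(\mu}{}^\alpha\delta F_{\nu)\alpha}
-2g_{\mu\nu}F^{\alpha\beta}\delta F_{\alpha\beta}.
\end{align*}
The residual gauge transformations are $h_{\mu\nu}=2\nabla_{(\mu}\zeta_{\nu)}$ and
$\cA_\mu=\zeta^\nu F_{\nu\mu}+\nabla_\mu\zeta$, with
\be
\nabla^2\zeta_\mu+R_\mu{}^\nu\zeta_\nu=0,\qquad
\nabla^2\zeta+F_{\nu\mu}\nabla^\mu\zeta^\nu=0. \label{gauge}
\ee
The Bianchi identities show that every solution of Eq.~(\ref{fields}) satisfies
\be
\nabla^2C_\mu+R_\mu{}^\nu C_\nu=4F_\mu{}^\nu\nabla_\nu C,\qquad \nabla^2C=0.
\label{constr}
\ee
Each of the three systems takes the form (\ref{wave}) when its first-order terms are
absorbed in the connection. We label their scattering operators and residues by $f$,
$\zeta$ and $C$.

The physical modes are the solutions of Eq.~(\ref{fields}) with $C_\mu=C=0$, modulo
the transformations (\ref{gauge}). To isolate them we divide the fourteen ingoing data
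into three groups,
\[
(h_{VV};\ h_{VA},\cA_V;\ h_{VU}),\qquad (h^{\rm TF}_{AB},\ \cA_A),\qquad
(h^A{}_A;\ h_{UA},\cA_U;\ h_{UU}),
\]
where TF means trace-free. The maps from gauge parameters to fields, and from fields to
$(C_\mu,C)$, are first-order differential operators. On the data (\ref{data}) they
induce differential operators on $\cB$ which intertwine the scattering operators. An
entry that takes weight $j$ to weight $j'$ has dimension $1+j'-j$. It therefore
vanishes for $j'<j-1$. For $j'=j-1$ it is a constant, produced by $\partial_V$ acting on
$V^{-i\nu_j}$.

It follows that the map from $(\zeta_V;\zeta_A,\zeta;\zeta_U)$ to the first group is
triangular. So is the map from the third group to $(C_V;C_A,C;C_U)$. Their diagonal
entries are $-i\nu_j$ times $(2;1,1;1)$ and $(-\frac12;-2,-2;-2)$, respectively, and
none of these vanishes. Hence there is a unique gauge parameter that removes the first
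group. After it is removed, the second group contains the four radiative data. The third
group can be exchanged for the data of $(C_\mu,C)$. The same holds for the outgoing data,
with $U$ and $V$ interchanged.

These changes of variables are triangular with constant diagonal. They have order zero
after the rescaling by $\sk^{\mp J}$, provided the gauge parameters are given an extra
factor $\sk$ and the constraints an extra factor $\sk^{-1}$. Their logarithms thus have no
residue, and by Eq.~(\ref{add}) they leave $N_f$ unchanged. Now $\cS_f$ preserves both the
pure gauge solutions and the solutions with $C_\mu=C=0$. In the new variables it is
therefore block triangular. Its diagonal blocks are $\cS_\zeta$, the scattering operator of
the radiative data, and $\cS_C$. The middle block is the one that enters
Eq.~(\ref{count}), and its residue gives
\be
N_{\rm rad}=N_f-N_\zeta-N_C. \label{rad}
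\ee

It remains to compute the traces. Write each system as
$\nabla^2\phi+2\gamma^\mu\nabla_\mu\phi+Z\phi=0$ with the Levi-Civita connection. Absorbing
$\gamma$ in the connection, as in Ref.~\cite{BPS}, gives
\[
E=Z-\nabla_\mu\gamma^\mu-\gamma^\mu\gamma_\mu,\qquad
\Omega_{TX}=K_\perp J+\nabla_T\gamma_X-\nabla_X\gamma_T+[\gamma_T,\gamma_X].
\]
The matrix $\gamma$ only connects gravitational components with electromagnetic ones, so
terms linear in $\gamma$ drop out of the traces. Boost invariance gives
$[J,\gamma_T]=\gamma_X$ and $[J,\gamma_X]=\gamma_T$, and hence
$2\tr J[\gamma_T,\gamma_X]=\tr(\gamma_X^2-\gamma_T^2)$. In Eq.~(\ref{general}) this cancels
the normal part of $-\tr\gamma^\mu\gamma_\mu$. The terms in $\tr J^2$ have the coefficient
$2K_\perp-G=\Lambda-e$. For a system with $d$ components we are left with
\be
\pi N=\frac d3\av G\nu^3
+\av{\tr Z-\tr\gamma^A\gamma_A+\frac{dR}6+(\Lambda-e)\tr J^2}\nu. \label{tensor}
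\ee

For the systems (\ref{gauge}) and (\ref{constr}) we have $d=5$, $\tr J^2=2$ and
$\tr Z=4\Lambda$. Their $\gamma$ is strictly triangular and does not contribute. For the
system (\ref{fields}) we have $d=14$ and $\tr J^2=12+2=14$. Taking the terms in the order
in which they are written,
\be
\tr Z=-R-5R+20\Lambda+(2-10+2)F^2-R=-8\Lambda-6F^2.
\ee
For a covector $p$, put $u_\mu=F_\mu{}^\alpha\cA_\alpha$ and
$v_\mu=F_\mu{}^\alpha p_\alpha$. The matrix $2\gamma^\mu p_\mu$ acts as
\begin{align*}
\cA&\mapsto4\left(u_\mu p_\nu+u_\nu p_\mu-v_\mu\cA_\nu-v_\nu\cA_\mu
-g_{\mu\nu}\,p\cdot u\right),\\
h&\mapsto F_\nu{}^\alpha h_{\alpha\beta}p^\beta-\tfrac12v_\nu h^\alpha{}_\alpha
+h_{\nu\alpha}v^\alpha.
\end{align*}
The first image is traceless. The composition of the two maps is
\[
\cA_\nu\mapsto4\left[p^2F_\nu{}^\alpha u_\alpha-(p\cdot\cA)F_\nu{}^\alpha v_\alpha
+(u\cdot v)p_\nu-v^2\cA_\nu\right],
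\]
and its trace is $-4(p^2F^2+2v^2)$. Therefore $\tr(\gamma\cdot p)^2=-2(p^2F^2+2v^2)$. A unit
vector tangent to $\cB$ has $v^2=F_{12}^2$, so $-\tr\gamma^A\gamma_A=4F^2+8F_{12}^2$.

Since $F^2=2(F_{12}^2-F_{TX}^2)$, the combination (\ref{rad}) has
$\tr Z-\tr\gamma^A\gamma_A=-16\Lambda+4e$, together with $d=4$ and $\tr J^2=10$.
Equation (\ref{tensor}) then gives
\be
\pi N_{\rm rad}=\frac43\av{2K-3e-\Lambda}\nu^3-\av{6e+\frac{10}3\Lambda}\nu. \label{Nrad}
\ee

The free energy is ${\cal F}=-\int_0^\infty n(\omega)\,d\omega/(e^{\beta\omega}-1)$, and
the entropy is $S=\beta^2\partial{\cal F}/\partial\beta$. As in Refs.~\cite{Hooft,JY}, the
expansion in $\epsilon$ is made at fixed frequency and integrated term by term. With
$\beta_H=2\pi/\kappa$, the terms $\nu^3$ and $\nu$ in $\pi N$ contribute
$(\beta_H/\beta)^3/30$ and $(\beta_H/\beta)/6$. The logarithmic part of the entropy is thus
\be
S_{\log}=\left[\frac2{45}\left(\frac{\beta_H}\beta\right)^3\av{2K-3e-\Lambda}
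-\frac{\beta_H}\beta\av{e+\frac59\Lambda}\right]\ln\frac1\epsilon.
\ee
At the Hawking temperature we obtain the main result,
\be
S_{\log}=\left[\frac{2\chi}{45}-\frac{17}{60\pi}\int_\cB e\,dA
-\frac{3\Lambda A_H}{20\pi}\right]\ln\frac1\epsilon. \label{main}
\ee
For the Kerr--Newman black hole $\chi=2$, $\Lambda=0$,
$e=Q^2/(r_+^2+a^2\cos^2\theta)^2$ and $dA=(r_+^2+a^2)\sin\theta\,d\theta\,d\varphi$, so that
\be
S_{\log}=\left\{\frac4{45}-\frac{17Q^2}{30r_+^2}
\left[1+\frac{r_+^2+a^2}{ar_+}\arctan\frac a{r_+}\right]\right\}\ln\frac1\epsilon.
\label{KN}
\ee

We close with five remarks on these results.

(I) {\sl For the Kerr black hole the graviton contributes $2/45$, whatever the rotation.}
When $F=0$ the two fields decouple. The gravitational part of Eq.~(\ref{rad}) has $d=2$,
$\tr J^2=8$ and $\tr Z=-12\Lambda$. The coefficients of $\ln(1/\epsilon)$ are then
\be
\frac\chi{45}-\frac{7\Lambda A_H}{60\pi}\quad({\rm graviton}),\qquad
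\frac\chi{45}-\frac{\Lambda A_H}{30\pi}\quad({\rm photon}). \label{vac}
\ee
They cover the Kerr and Kerr--(anti-)de Sitter horizons. Equation (\ref{JYresult}) is correct
only at $a=0$, and the change of sign at $a/r_+\approx0.32$ reported in Ref.~\cite{JY} does
not occur. For de Sitter space $\Lambda A_H=12\pi$, and Eq.~(\ref{vac}) gives $-61/45$ and
$-16/45$. These are the values found for a ball in flat space \cite{BC}.

(II) {\sl The Teukolsky equation gives the same answer directly.} Set $Q=\Lambda=0$ and
$r_+=1$. Write $c=\cos\theta$, $\Sigma=1+a^2c^2$ and $\sigma=1+a^2$, so that
$2\kappa\sigma=2-\sigma$. The frequency at infinity is $\varpi=\kappa\nu+ma/\sigma$. With
$\Delta=r^2-2Mr+a^2$ and $\psi=\Delta^{s/2}R_s$, the radial equation \cite{Teu} is
Eq.~(\ref{ode}) with
\[
P=\Delta,\qquad W=(r^2+a^2)\varpi-am-is(r-M),\qquad\lambda=\mu-4is\varpi r.
\]
Here $\mu$ is an eigenvalue of
\[
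-\frac1{\sin\theta}\partial_\theta\sin\theta\,\partial_\theta
+\frac{(m+sc-a\varpi\sin^2\theta)^2}{\sin^2\theta}+4as\varpi c.
\]
Thus $\nu$ is replaced by $\tilde\nu=\nu-is$, while $P_2=1$, $W_1=2\varpi-is$ and
$L=\mu-2\varpi(\nu+is)+is\tilde\nu$.

The operator $L$ is of Laplace type for the metric $d\theta^2+b^2d\varphi^2$, where
$b=\sigma\sin\theta/\Sigma$. For this metric
$\av{\,\cdot\,}=\frac\sigma2\int_{-1}^1(\,\cdot\,)\,dc/\Sigma$. Put
$\tau=a^2\sin^2\theta/\Sigma^2$, so that $\overline{W_1^2/2\lambda}=\tau$. We complete the
square in $m$ and change the measure from $\sin\theta$ to $b$. The latter step adds a
potential with the same average as $a^2c^2\tau$. Dropping terms odd in $c$, we find
\be
c_0(L)=\frac13+\av{\frac{4s^2a^2c^2+(2-\sigma)\nu(\nu+is)}\Sigma
+\tau\left[(4s^2-1)a^2c^2+(\nu+is)^2\right]-is\tilde\nu}.
\ee
In terms of $I=\av{1/\Sigma}=\frac12[1+(\sigma/a)\arctan a]$, the other averages are
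\begin{gather*}
\av1=2I-1,\qquad\av{a^2c^2/\Sigma}=I-1,\\
\av\tau=\tfrac14-I+\tfrac34\sigma I,\qquad\av{a^2c^2\tau}=\tfrac34-I+\tfrac14\sigma I.
\end{gather*}
They give
\[
c_0(L)=\tfrac13\av{1-\tau}(\tilde\nu^2+1)+\tfrac23(\nu^2+is\nu-s^2).
\]
The first term contains all the dependence on $a$, and it cancels exactly against the radial
term in Eq.~(\ref{sep}). What remains is
\be
\pi N=\tfrac23\RE\left(\nu^3+is^3\right)=\tfrac23\nu^3.
\ee
The two helicities $\pm s$ therefore give $2/45$ for every nonzero integer spin, and $7/180$
for every half-integer spin with Fermi statistics. The cancellation uses the imaginary terms
of the radial equation and the corrections to the leading WKB phase. Both are omitted in the
derivation of Eq.~(\ref{JYresult}).

(III) {\sl The photon--graviton mixing can be checked at $a=0$.} Set $r_+=1$, so that
$e=Q^2$, $2M=1+e-\Lambda/3$ and $2\kappa=1-e-\Lambda$. Divide the two axial master functions
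\cite{Mon} by $r$. They then obey Eq.~(\ref{ode}) with $P_2=1-2\Lambda$, $W_1=2\kappa\nu$ and
\[
\lambda_\pm=l(l+1)-3M+4e-2\kappa\pm\left[9M^2+4e(l-1)(l+2)\right]^{1/2}.
\]
Hence
\[
\ln\lambda_++\ln\lambda_-=2\ln[l(l+1)]+\frac{3e+3\Lambda-5}{l(l+1)}+O(l^{-3}).
\]
There is no mode with $l=0$ and only one family with $l=1$, so five angular states are missing
in comparison with two scalars. Equation (\ref{sep}) gives
\begin{align*}
\pi N_{\rm axial}&=\nu\left[\tfrac23-5-(3e+3\Lambda-5)+4\kappa\nu^2\right]
-\tfrac23(\nu^3+\nu)(1-2\Lambda)\\
&=\tfrac23(2-3e-\Lambda)\nu^3-\left(3e+\tfrac53\Lambda\right)\nu.
\end{align*}
The polar phases are related to the axial ones by the Chandrasekhar transformation
\cite{Chandra,Mon}. They differ by a constant plus $O(l^{-3})$ and give the same residue. The
sum reproduces Eq.~(\ref{Nrad}) for all $\nu$, $Q$ and $\Lambda$, without any use of the
harmonic gauge.

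(IV) {\sl At $\Lambda=0$, rotation affects the logarithmic term only through the charge.} The
coefficient in Eq.~(\ref{KN}) is $\frac4{45}-\frac{17}{15}\av e$. It is positive for
$\av e<4/51$ and negative above this value. Four scalar fields would give
$\frac4{45}-\frac2{15}\av e$ \cite{MS}. Spin and mixing together therefore contribute exactly
$-\av e$.

(V) {\sl Equation (\ref{main}) is the entropy of the propagating quanta.} It applies to
nonextreme horizons and to walls of the form (\ref{count}), which excludes walls that carry
dynamical modes of their own. On the Kerr background the Euclidean coefficients, without zero
modes, are $-13/45$ for the photon and $212/45$ for the graviton \cite{Sen}. By
Eq.~(\ref{vac}) they differ from the thermal ones by $-1/3$ and $14/3$, independently of $a$.
The first difference is the known contribution of the electromagnetic edge modes \cite{DW}. We
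have not derived the second from a count of states. Doing so, together with its extension to
$Q\neq0$, remains open.

\end{document}
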